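# Forbidding a Subdivided "H"-Graph: Three Complete Classifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The graph ℍ_ℓ consists of a path of length ℓ with two leaves attached to each end. Lozin et al. studied four problems on graphs with no subgraph isomorphic to ℍ_ℓ and left each classification incomplete. We complete three of them. Hamilton Cycle is polynomial-time solvable for ℓ ≤ 5 and NP-complete for ℓ ≥ 6. For every k ≥ 2, k-Induced Disjoint Paths is NP-complete for all ℓ ≥ 3, even on subcubic graphs of arbitrarily large girth, whereas it was known to be polynomial-time solvable for ℓ ≤ 2. Star 3-Colouring is NP-complete for every ℓ ≥ 1.

## 1 Introduction

A graph is *H-subgraph-free* if none of its subgraphs, induced or not, is isomorphic to H. We use the same term for a list of forbidden graphs. A graph is *subcubic* if its maximum degree is at most 3. For ℓ ≥ 1, the tree ℍ_ℓ is obtained from a path with ℓ edges, its *middle path*, by attaching two leaves to each end.

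**Context.** Johnson et al. [12] classified, for every finite set of forbidden subgraphs, all problems that meet three conditions. Such a problem must be easy for bounded treewidth, be hard on subcubic graphs, and stay hard when the edges of subcubic graphs are subdivided. When the last condition fails, the trees ℍ_ℓ are among the first cases to decide. Lozin et al. [15] began this study with four problems. Eagling-Vose et al. [9] have since classified Colouring for all subdivided "H"-graphs, and they record that each of the four problems still has open cases.

**The Problems.** Hamilton Cycle asks for a cycle through all vertices. For fixed k, k-Induced Disjoint Paths asks for paths joining k given terminal pairs (s_i, t_i) that are *mutually induced*, that is, vertex-disjoint and with no edge between two of them. Star 3-Colouring asks for a proper 3-colouring with no two-coloured path on four vertices. C₅-Colouring asks for a homomorphism to the 5-cycle. All four are in NP.

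**Known Results.** For ℍ_ℓ-subgraph-free graphs, the following was shown in [15].

| Problem | Polynomial | NP-complete | Left open |
|---|---|---|---|
| Hamilton Cycle | ℓ ≤ 3 | no ℓ known | ℓ ≥ 4 |
| k-Induced Disjoint Paths | ℓ ≤ 2 | ℓ ≥ 4 | ℓ = 3 |
| Star 3-Colouring | no ℓ known | ℓ odd | ℓ even |
| C₅-Colouring | ℓ = 3 | 3 ∤ ℓ | ℓ = 6, 9, … |

That paper also asks whether k-Induced Disjoint Paths is hard for large girth, with or without a degree bound. The hardness proofs of Lévêque et al. [14] and Aboulker et al. [1] use short cycles.

**Our Results.** We settle the first three rows of the table and the girth question.

**Theorem 1.** *Hamilton Cycle on ℍ_ℓ-subgraph-free graphs is polynomial-time solvable if ℓ ≤ 5 and NP-complete if ℓ ≥ 6.*

**Theorem 2.** *For every k ≥ 2, k-Induced Disjoint Paths on ℍ_ℓ-subgraph-free graphs is polynomial-time solvable if ℓ ≤ 2 and NP-complete if ℓ ≥ 3. Hardness holds even for subcubic graphs of arbitrarily large girth.*

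**Theorem 3.** *For every ℓ ≥ 1, Star 3-Colouring is NP-complete on planar ℍ_ℓ-subgraph-free graphs.*

The polynomial part of Theorem 2 is from [15]. Unless P = NP, Theorem 3 excludes the classification by the parity of ℓ that was raised as a possibility there. Sections 2, 3 and 4 prove the three theorems, and Section 5 discusses what remains. Statements marked ♠ are proved in the appendices.

## 2 Hamilton Cycle

We start with hardness. *Breaking* a vertex of a multigraph replaces it by vertices of degree 1, one for each incident edge-end. Demaine and Rudoy [8] proved that it is NP-complete to decide whether a planar 4-regular multigraph can be turned into a tree by breaking vertices. We follow their template for reducing this problem to Hamilton Cycle.

**Theorem 4.** *For every ℓ ≥ 6, Hamilton Cycle is NP-complete for planar subcubic (ℍ₆, …, ℍ_ℓ)-subgraph-free graphs.*

*Proof.* Thicken a plane 4-regular multigraph so that vertices become discs and edges become bands. Make the boundary of each disc an 8-cycle v₁…v₈, with the bands attached along v₁v₂, v₃v₄, v₅v₆ and v₇v₈. Make each of the two sides of a band a path of length ℓ+1. The resulting graph G is planar and subcubic.

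A *2-factor* (spanning 2-regular subgraph) of G consists of all the long paths and one of the two perfect matchings of each 8-cycle. The matching containing v₁v₂ closes off the four bands, which corresponds to breaking the vertex. The other matching corresponds to keeping it. The 2-factor is thus the boundary of the thickened broken multigraph. It is a single cycle exactly when that multigraph is a tree.

If G contains ℍ_i with i ≤ ℓ, then its middle path lies in an 8-cycle, as does one leaf at each end. Hence i+3 ≤ 8. ∎

The algorithm for ℓ ≤ 5 needs three lemmas. A *comb* is a path Q together with six inner vertices of Q, its *roots*, that have pairwise distinct neighbours outside Q, its *teeth*. Let Y be the 14-vertex tree obtained from an 8-vertex path by attaching a leaf to each inner vertex. As Y is subcubic, a graph contains a comb if and only if it has Y as a minor.

**Lemma 5.** *If G contains a comb in which every inner vertex of Q has degree at least 3 in G, then G contains ℍ_ℓ for every ℓ ≤ 5.*

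*Proof.* Let Q = v₀…v_n. For each inner vertex v_t choose a neighbour y_t ∉ {v_{t−1}, v_{t+1}}, taking the tooth if v_t is a root. There are two roots v_i and v_j with i < j and i ≡ j (mod ℓ).

Let t be the largest index in {i, i+ℓ, …, j} such that y_t = y_i or y_t ∈ {v₀, …, v_{t−2}}. Then t < j. By maximality, y_{t+ℓ} either lies outside Q and differs from y_i, or lies on Q beyond v_{t+ℓ+1}. So y_t and y_{t+ℓ} are distinct and avoid v_{t−1}, …, v_{t+ℓ+1}. This gives an ℍ_ℓ with middle path v_t…v_{t+ℓ}. ∎

**Lemma 6 (♠).** *Let B be a 2-connected graph containing four vertex-disjoint paths of positive length, and let T be the set of their eight ends. Let B̂ be obtained by attaching a new pendant vertex to each vertex of T. If B̂ has no comb, then B has a set S of two vertices such that:*

- *two components of B−S contain exactly two vertices of T each;*
- *each of the other four vertices of T lies in S or is isolated in B−S.*

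A *pairing* of a set is a partition of it into pairs. An instance of the problem Pairing consists of disjoint sets T₁, …, T_m of size 2, 4 or 6, a pairing N of their union, and a non-empty family 𝓜_i of pairings of each T_i. The question is whether we can choose M_i ∈ 𝓜_i so that the multigraph N ∪ M₁ ∪ … ∪ M_m is a single cycle.

**Lemma 7 (♠).** *Pairing is polynomial-time solvable.*

**Theorem 8.** *For ℓ ≤ 5, Hamilton Cycle is polynomial-time solvable for ℍ_ℓ-subgraph-free graphs.*

*Proof.* Using a matching algorithm, delete every edge that lies in no 2-factor, and call the result G. We may assume that G is connected and is neither a single vertex nor a cycle. Then G is ℍ_ℓ-subgraph-free, and

(R) every edge of G lies in a 2-factor.

As in [15], vertices of degree 2 are *white* and the others are *black*. A *thread* is a path with black ends and at least one inner vertex, all of whose inner vertices are white. Every 2-factor contains all threads, so by (R) a black vertex has at most one white neighbour. A *block* will mean a block of the subgraph induced by the black vertices, bridges included. By Lemma 5, no comb has only black inner vertices.

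The symmetric difference of two 2-factors is an edge-disjoint union of black cycles. Hence, for a vertex x of a block B, the parity of the number of edges of B at x is the same in all 2-factors. By (R), each black vertex is therefore of one of three types:

1. it is even in all its blocks and has no white neighbour;
2. it lies in exactly one block, is odd there, and has a white neighbour;
3. it lies in exactly two blocks, is odd in both, and has no white neighbour.

Vertices of type 1 are *even* and the others are *odd*. A *cluster* is the union of a maximal set of blocks connected through even vertices. The two blocks at a vertex of type 3 lie in different clusters.

For a block B, let B⁺ consist of B and all threads with both ends in B. The *ports* of B are its odd vertices that are not ends of these threads. Their number is even, and B is *busy* if it has at least four.

For a cluster X, let X⁺ consist of the graphs B⁺ for the blocks B of X, together with all threads joining two busy blocks of X. The *exits* of X are its odd vertices that are not ends of threads in X⁺. An exit is *active* if it lies in a busy block of X.

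In the next three claims, suppose that G has a Hamiltonian cycle C. An *interval* of a block B is a component of C ∩ B that is a path of positive length. The ends of the intervals are the odd vertices of B. For an odd vertex x of a cluster X, let xx\* be the edge of C at x that is not in X. Then x\* ∉ X, and two vertices x\* and z\* can coincide only if they are white. Two intervals in X *clash* if they have a common white neighbour.

**Claim 9.** *No block has four pairwise non-clashing intervals.*

*Proof.* Otherwise Lemma 6 applies to this block B, with the vertices x\* as pendant vertices. Let U be the four vertices of T in the second conclusion of the lemma. All of them are odd.

In any 2-factor, the edges of B have at most 4−|S∩U| ends in S. Each of the 4−|S∩U| vertices of U∖S sends one of these edges to S. So no edge from S to the remaining components of B−S lies in a 2-factor, contradicting (R). ◇

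**Claim 10.** *No cluster has two blocks with two intervals each such that these four intervals are pairwise non-clashing.*

*Proof.* Suppose B₁ and B₂ are such blocks. Take a shortest path R in the cluster from B₁ to B₂. Its ends x₁ ∈ B₁ and x₂ ∈ B₂ are even and may coincide.

As B_i is 2-connected, two disjoint paths join its two intervals. This gives a cycle Z that meets each of these intervals in a subpath of positive length. The remaining parts of the intervals, extended by the edges xx\*, form four disjoint *tails*, each starting at a *foot* on Z.

Walk from x_i along a shortest path in B_i to the union of Z and the tails.

- If we arrive at a vertex z of a tail, go along that tail to its foot, and then around Z until the last foot. Take z and the two intermediate feet as roots.
- Otherwise, go around Z until the last foot, and take the first three feet as roots.

Each root lies on an interval of B_i and has a tooth on its own tail. An even vertex lies on an interval of at most one block, so the six roots are distinct. The two walks and R now form a comb with black inner vertices, a contradiction. ◇

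**Claim 11.** *Every cluster X has at most six active exits, and X⁺ has treewidth at most 34.*

*Proof.* The ports of a block B are joined in pairs by the non-trivial paths of C ∩ B⁺, which we call *segments*. Intervals from different segments of B do not clash. By Claim 9, B has at most six ports.

Let the busy blocks of X be B₁, …, B_b, and let B_i have s_i ∈ {2,3} segments. At least s_i+s_j−3 threads join B_i to B_j. Otherwise we could discard at most s_i−2 segments of B_i and at most s_j−2 segments of B_j so that no thread joins the remaining ones, contradicting Claim 10.

Let τ be the number of indices i with s_i = 3. Half the number of active exits is at most

Σ_i s_i − Σ_{i<j} (s_i+s_j−3) = 2b − b(b−1)/2 − (b−2)τ.

This is always at most 3, and it is negative if b ≥ 6. So there are at most six active exits, and b ≤ 5.

For every forest F, the F-minor-free graphs have pathwidth at most |V(F)|−2 [4]. As X has no Y-minor, its treewidth is at most 12. A block has at most seven intervals, since among eight we could take every second one along C and contradict Claim 9. So B⁺ has at most seven threads and treewidth at most 19.

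The graphs B⁺ are glued in a tree-like way at single vertices, and at most 15 further threads join busy blocks. Hence X⁺ has treewidth at most 34. ◇

The algorithm computes all graphs X⁺ and rejects if the conclusion of Claim 11 fails, which can be tested using [5]. If some cluster has no exit, then X⁺ = G and we apply Courcelle's Theorem [6].

Otherwise, define a *cover* of X⁺ as a set of disjoint paths of positive length that span X⁺ and whose ends are exactly the exits. Every Hamiltonian cycle restricts to a cover of each X⁺. Conversely, a cover of each X⁺, together with the remaining threads, forms a 2-factor.

The parity argument above also applies to covers. So the two edges of a cover at an even vertex lie in the same block. In particular, if a block has exactly two ports, then every cover joins them by a path. Only the pairing of the active exits can vary. By Claim 11 and Courcelle's Theorem, we can list the pairings realised by covers. We reject if some X⁺ has no cover.

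We now form an instance of Pairing. Its points are the exits, with a vertex of type 3 counted once for each of its clusters.

- Each block with exactly two ports gives a set of size 2.
- Each cluster with active exits gives the set of those exits, with the listed pairings.
- N pairs the two copies of each vertex of type 3, and the two ends of each thread that lies in no X⁺.

This is a yes-instance exactly when G is Hamiltonian, so Lemma 7 completes the proof. ∎

Theorems 4 and 8 together give Theorem 1.

## 3 k-Induced Disjoint Paths

As in the reductions of Bienstock [3] and Lévêque et al. [14], a path will later cross those parts of a gadget that were left unused earlier. Their reductions synchronise two paths by means of short cycles. We instead make each of the two paths pass through every gadget twice.

Fix ℓ ≥ 3. A *wire* u–v is a path of length ℓ+1 whose inner vertices have degree 2. A *switch* s is a path s¹s⁰s² with two edges. Its *hub* s⁰ is incident with one wire, and each of its *rails* s¹ and s² with two wires. For mutually induced paths P and Q with no end in the switch, two rules hold.

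- **(S1)** If P and Q each contain a rail, then the hub is unused. Both paths go *straight*, meaning that each uses the two wires at its rail.
- **(S2)** If one path contains the hub, then the other avoids the switch.

A *lock* consists of five switches a, b, c, d, e, three vertices j, m, p, and the wires

j–a², j–b¹, m–a², m–b¹, m–d¹, a¹–c², b²–d², d¹–e¹, d²–e², c²–e⁰, p–c¹, p–e².

Its *outer ports* 1, 2, 3, 4 are c¹, a¹, j, b². Its *inner ports* are p, e¹, c⁰, a⁰, d⁰, b⁰. Each port will receive one more wire, after which all named vertices have degree 3.

A *strand* is a traversal of P or Q from one of its ends. Strands 1 and 3 belong to P, and strands 2 and 4 belong to Q. We use two routes through a lock.

| Strand | Route I | Route II |
|---|---|---|
| 1 (P) | c¹, p | c¹, c⁰ |
| 2 (Q) | a¹, c², e⁰, e¹ | a¹, a⁰ |
| 3 (P) | j, a², m, d¹, d⁰ | j, b¹, m, d¹, e¹ |
| 4 (Q) | b², b⁰ | b², d², e², p |

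Neither route has an edge between P and Q.

An *exclusion gadget* consists of a first and a second lock, whose vertices we distinguish here by a prime. We add the wires p–p′ and e¹–(e¹)′, and two *gates*.

- Gate I has two switches f and g, and the wires d⁰–f¹–g¹–(d⁰)′ and b⁰–f²–g²–(b⁰)′.
- Gate II is built in the same way, with two new switches and with c and a in place of d and b.

A route through the gadget follows the table in the first lock, crosses to the second lock, and follows the same column backwards. Route I *occupies* gate I, and it leaves gate II and the hubs of a and c in both locks unused. Route II occupies gate II, and it leaves gate I and the hubs of b and d unused.

**Lemma 12.** *Let P and Q be mutually induced paths with their ends outside an exclusion gadget. Suppose that strand i enters the first lock at outer port i, for i = 1, …, 4. Then the strands follow route I or route II, and strand i leaves at outer port i of the second lock.*

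*Proof.* We omit the primes. From j, strand 3 goes to a² or to b¹.

*Case 1: strand 3 goes to a².* By (S1), the strands go straight through a and then through c. So strands 1, 2 and 3 reach p, e⁰ and m. Now P avoids e, so strand 1 leaves the lock at p.

If strand 3 went to b¹, it would go straight back to j. So it goes to d¹, and then to d⁰ because P avoids e. Now Q avoids d, so strand 4 goes to b⁰. The rail d² leads only to b² and e², which P cannot use. The rail b¹ leads only to j and m, and the rail e² only to d² and p, none of which Q can use. Hence strands 3, 4 and 2 leave at d⁰, b⁰ and e¹. By (S1), strands 3 and 4 go straight through gate I.

In the second lock, P contains d⁰ and Q contains b⁰. So Q avoids d, and P avoids b. Strand 2 must go from e¹ to e⁰. Then P avoids e, and strand 1 goes to c¹. The rail e² leads only to d² and p, so strand 2 goes to c². Going straight through c, strand 1 leaves at port 1 and strand 2 reaches a¹.

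As P avoids b and e, strand 3 visits d¹, m and a². Going straight through a, strand 2 leaves at port 2, and strand 3 reaches j and leaves at port 3. Strand 4 can use neither b¹ nor d², so it leaves at port 4.

*Case 2: strand 3 goes to b¹.* The strands go straight through b, so strand 3 reaches m and strand 4 reaches d². If strand 3 went to a², it would go straight back to j. So it goes to d¹, and strands 3 and 4 go straight through d and e. Strand 3 leaves at e¹. Strand 4 leaves at p, since c¹ is on P.

Strand 1 must now go to c⁰. Then Q avoids c, so strand 2 goes to a⁰. The rail c² leads only to a¹, which is on Q, and to the unused hub e⁰. The rail a² leads only to j and m, which are on P. Hence strands 1 and 2 leave at c⁰ and a⁰, and they go straight through gate II.

In the second lock, Q avoids c and P avoids a. So strand 4 goes from p to e², and strands 3 and 4 go straight through e and d. Strand 3 goes from m to b¹, and both strands go straight through b. They leave at ports 3 and 4.

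As before, strand 1 cannot use c², and strand 2 cannot use a². They go to c¹ and a¹. Since p is on Q and Q avoids c, they leave at ports 1 and 2. ∎

**Theorem 13.** *For all k ≥ 2 and ℓ ≥ 3, k-Induced Disjoint Paths is NP-complete for subcubic (ℍ₃, …, ℍ_ℓ)-subgraph-free graphs of girth greater than ℓ.*

*Proof.* Further terminal pairs can be added as isolated edges, so let k = 2. We reduce from 3-Satisfiability. Take a formula with r clauses of three literals each, in which some variable occurs with both signs.

For every two occurrences of complementary literals, take an exclusion gadget. Assign its gate I to one occurrence and its gate II to the other.

The *track* of an occurrence is a chain of wires through all gates assigned to it, entering each gate at f⁰ and leaving it at g⁰. It is a single wire if there are no such gates. For clause i, add wires α_i–α_i′ and β_i–β_i′. Its first track runs from α_i to β_i, and its other two tracks run from α_i′ to β_i′. Add the wires β_i–α_{i+1} for i < r.

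Arrange the exclusion gadgets in a row, and wire each outer port of a second lock to the same outer port of the next first lock. Wire the terminals s₁, s₂, t₁, t₂ to ports 1, 2, 3, 4 of the first gadget. At the end of the row, wire port 1 to α₁, port 3 to β_r, and port 2 to port 4.

The graph is subcubic, and every cycle contains a wire. A path between vertices of degree 3 either lies in a switch or contains a wire. So its length is at most 2 or at least ℓ+1, and the graph belongs to the stated class.

Given a satisfying assignment, choose a true occurrence in every clause. In each gadget, take a route that occupies no gate of a chosen occurrence. Complete Q with the final wire, and complete P along the chosen tracks. These paths are mutually induced.

Conversely, let P and Q be a solution. By Lemma 12, the four strands follow one of the two routes in every gadget. The rest of P runs from α₁ to β_r. It cannot enter an occupied gate. It can leave an unoccupied gate only along its track, because the four hubs through which that gate meets the locks are unused.

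So in every clause, P traverses a track all of whose gates are unoccupied. Each gadget has an occupied gate, so no two of the corresponding occurrences are complementary. Hence the formula is satisfiable. ∎

Together with the algorithms for ℍ₁ and ℍ₂ in [15], this gives Theorem 2.

## 4 Star 3-Colouring

Albertson et al. [2] used parallel paths of length 2 to force two vertices to have different colours. We use two more lengths. For r ∈ {2,3,5}, an *r-link* consists of five internally disjoint paths of length r between the same two vertices.

**Lemma 14.** *Let G be obtained from a graph F by replacing every edge by a link. A map V(F) → {1,2,3} extends to a star 3-colouring of G if and only if the ends of every 3-link get equal colours and the ends of every 2-link and 5-link get different colours.*

*Proof.* Take a star 3-colouring. Call a path u, a, b, … of a link *bad at u* if b has the colour of u. In that case no other neighbour a′ of u has the colour of a, since a′, u, a, b would be two-coloured. So at most two paths are bad at u, and each link has a path that is bad at neither end.

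For r = 2, the ends of this path have different colours. For r = 3, they have equal colours. For r = 5, equal end colours would force the pattern 1,2,3,2,3,1 up to renaming, and this contains a two-coloured path on four vertices.

Conversely, colour the paths with the patterns 1,3,2 and 1,2,3,1 and 1,2,3,1,3,2, renaming colours as needed. No pattern contains four consecutive vertices in two colours. Every other four-vertex path contains the first three or the last three vertices of a pattern, and these have three colours. ∎

In particular, the claim in [15] that p-subdivisions are star 3-colourable for all p ≥ 3 fails for p = 4. By the proof above, a star 3-colouring of the 4-subdivision of K_n leaves at most 2n edges of K_n monochromatic, which is impossible for large n. The results of [15] that we use do not depend on that claim.

*Proof of Theorem 3.* We reduce from 3-Colouring on planar graphs, which is NP-complete [10]. If 5 ∤ ℓ, replace every edge by a 5-link. If ℓ = 5, replace every edge by a 2-link. In both cases no path of length ℓ joins two vertices of degree at least 3, and Lemma 14 shows that the reduction is correct.

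Now let ℓ ≥ 10 be a multiple of 5. Put D = ⌊(ℓ−10)/15⌋, so that

15D+10 ≤ ℓ ≤ 15D+20.

For each edge uv, build a gadget on vertices z₀, …, z_D, z′ and x_i, y_i (1 ≤ i ≤ D). It has a 5-link for each of the pairs x_iy_i, z_{i−1}x_i, z_{i−1}y_i, x_iz_i, y_iz_i and z_Dz′. Replace uv by this gadget and by 3-links from u to z₀ and from z′ to v.

The resulting graph is planar. By Lemma 14, the gadget requires precisely that u and v get different colours.

Suppose a path of length ℓ joins two vertices of degree at least 3. It runs through whole links, and the number of 3-links on it is a multiple of 5.

If this number is 0, the path stays in one gadget. It uses at most 3D+1 links there, so its length is at most 15D+5 < ℓ.

Otherwise it uses at least five 3-links. Between consecutive 3-links, it alternately passes through an original vertex and crosses a whole gadget. Each crossing has length at least 10D+5. So the path has length at least 15+2(10D+5) > ℓ.

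Both cases are impossible, so the graph is ℍ_ℓ-subgraph-free. ∎

## 5 Conclusions

Hamilton Cycle, k-Induced Disjoint Paths and Star 3-Colouring are now classified on ℍ_ℓ-subgraph-free graphs for every ℓ. For the first two problems, Theorems 4 and 13 also cover every non-empty finite set of graphs ℍ_i. Unless P = NP, the problem is polynomial-time solvable exactly when the smallest forbidden index is at most 5 for Hamilton Cycle, and at most 2 for k-Induced Disjoint Paths.

We did not settle the fourth problem of [15]. The complexity of C₅-Colouring on ℍ_ℓ-subgraph-free graphs remains open for ℓ = 6, 9, 12, …. It would also be interesting to classify Hamilton Cycle for every forbidden tree, and Star 3-Colouring for every finite set of graphs ℍ_i.

## A The Proof of Lemma 6

Call the vertices of T *marked*. Having no comb is closed under minors, so a comb in any minor of B̂ is a contradiction.

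Let D be a component of B−{x,y} containing distinct vertices m and m′. By Menger's Theorem, there are two disjoint paths from {m,m′} to {x,y}. So D can be partitioned into two connected sets that separate m from m′, one adjacent to x and the other to y. We *split* D by contracting these two sets, which turns D into an edge.

A pair S is *good* if two components of B−S, called *large*, contain exactly two marked vertices each, and every other component contains at most one. Steps 1–3 show by induction on |V(B)| that a good pair exists.

**Step 1: the case |V(B)| = 8.** Now B has a perfect matching M. It has no Hamiltonian path, since that would give a comb. By 2-connectivity, two disjoint edges leave each edge of B.

Take an edge of M and two disjoint edges leaving it. If they reach different edges of M, we get a path through three edges of M. Otherwise two edges of M lie on a 4-cycle, and any edge leaving this cycle gives such a path. So B has a path v₁…v₆ whose vertex set W leaves out an edge pq. Note that:

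(∗) No end of a Hamiltonian path of B[W] is adjacent to p or q.

Choose edges pv_i and qv_j with i < j, renaming p and q if necessary. By (∗), we have 2 ≤ i < j ≤ 5. Also j ≠ i+1, as B has no Hamiltonian path. Up to symmetry, (i,j) is (2,4) or (2,5).

If v₁v_h is an edge with h ≥ 3, then v_{h−1} is an end of a Hamiltonian path of B[W]. So h−1 ∉ {i,j}. Moreover h ≠ 6, since otherwise every vertex of W would be such an end.

*Suppose (i,j) = (2,4).* Then N(v₁) = {v₂,v₄}. The same argument for the path v₃v₂v₁v₄v₅v₆ gives N(v₃) = {v₂,v₄}. By (∗), v₆ is adjacent to neither p nor q. Nor is v₅, because v₁v₂v₃v₄qpv₅v₆ or v₃v₄v₁v₂pqv₅v₆ would be Hamiltonian. So {v₂,v₄} is good.

*Suppose (i,j) = (2,5), and no choice of the two edges gives the previous case or its mirror image.* Then there is no edge between {p,q} and {v₃,v₄}. The edge v₁v₄ would give the Hamiltonian path v₆v₅qpv₂v₃v₄v₁. Hence N(v₁) = {v₂,v₅}, and by symmetry N(v₆) = {v₂,v₅}. So {v₂,v₅} is good.

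**Step 2: if |V(B)| > 8, then some edge can be contracted so that the hypotheses still hold.** Choose the four paths with ends in T to have minimum total length, so that each is induced.

Suppose a vertex v lies on none of them. By considering an end-block of B−v, we find a neighbour u of v such that B−{u,v} is connected. We contract uv.

Otherwise the paths cover B, and one of them, I, has an inner vertex. Let sv and v′t be the first and last edges of I, where s and t are its ends. If B−{s,v} or B−{v′,t} is connected, we contract the corresponding edge.

If neither is connected, then B−V(I) has a component D with neighbourhood {s,v} and a component D′ with neighbourhood {v′,t}. Since B−v is connected and I is induced, a third component D″ is adjacent to s and to a vertex of I beyond v. So each of D, D′ and D″ consists of one of the other three paths. By symmetry, D″ is also adjacent to t.

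Split D into an edge ab with a adjacent to v and b adjacent to s. Split D′ into an edge a′b′ with a′ adjacent to t. In both cases separate the two marked vertices. Contract D″ to a vertex d. The path v, a, b, s, d, t, a′, b′ has six marked inner vertices, so it gives a comb, a contradiction.

**Step 3: undoing the contraction.** Let uv be the contracted edge. At most one of u and v is marked. By induction, B/uv has a good pair. If this pair avoids the contracted vertex, then it is good in B. So let it consist of the contracted vertex and a vertex y.

We pass to a minor that keeps u, v and y.

- Split the large components into edges a₁b₁ and a₂b₂ with marked ends, where b_i is adjacent to y and a_i is adjacent to u or v.
- Contract each component with one marked vertex to a vertex, called a *single*. Every single is adjacent to y and to at least one of u and v.

Let U be the four marked vertices outside the large components. At least two of them are singles.

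A member m of U *serves* z ∈ {u,v,y} if m = z or if m is a single adjacent to z. It then supplies a neighbour of z, namely the pendant vertex of z or the single itself. All but at most one member of U serve y. Every member other than y serves u or v.

In the paths below, ∗ denotes an end supplied in this way. Roots among a_i, b_i and the singles use their own pendant vertices as teeth.

*(a) Suppose a₁ is adjacent to u and a₂ is adjacent to v.* By symmetry, two members of U serve u, and a third serves y. Then

∗, u, a₁, b₁, y, b₂, a₂, v

gives a comb. So, after renaming, a₁ and a₂ are both adjacent to u and not to v.

*(b) Suppose a single c is adjacent to v.* If a member of U−c serves u, then another serves y, and

b₂, a₂, u, a₁, b₁, y, c, v

gives a comb. Otherwise one member of U−c serves y and the other two serve v. Then the same path extended by ∗ gives a comb, in which u is not a root. So every single is adjacent to u and not to v.

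*(c) Suppose v is marked and adjacent to some b_i, say b₂.* One single serves u, and the other two members of U−v serve y. Then

∗, y, b₁, a₁, u, v, b₂, a₂

gives a comb.

*(d) Suppose v is unmarked and adjacent to both b₁ and b₂.* Take a single c. One member of U−c serves u, and the other two serve y. Then

a₁, b₁, v, b₂, a₂, u, c, y, ∗

gives a comb, in which v is not a root.

So v is adjacent to no single and to at most one large component, and to no large component if v is marked. Therefore {u,y} is good in B.

**Step 4: the conclusion.** Let {x,y} be a good pair in B. Suppose a component with exactly one marked vertex has a second vertex. Split it into an edge cc′ with c marked. By symmetry, c is adjacent to y.

Split the large components as in Step 3, with a_i adjacent to x and b_i adjacent to y. Two of the three remaining marked vertices serve x and y. So b₂, a₂, x, a₁, b₁, y, c, c′ gives a comb. Hence every such component is a single vertex, as required. ∎

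## B The Proof of Lemma 7

For a square matrix A, let A[J] be the principal submatrix indexed by J. The empty matrix counts as non-singular. All matrices are over GF(2). We use three published results.

- **(F1)** (Cygan, Kratsch and Nederlof [7].) For pairings M and M′ of six points, let h(M,M′) = 1 if M ∪ M′ is a single cycle, and let h(M,M′) = 0 otherwise. The matrix h has rank 4.
- **(F2)** (Traldi [16], extending the Cohn–Lempel equality.) Take a connected 4-regular multigraph with an Euler tour. At each vertex, fix a *transition* (a pairing of the four edge-ends) different from that of the tour. One can compute in polynomial time a symmetric matrix A such that changing the transitions exactly at the vertices of a set J gives an Euler tour if and only if A[J] is non-singular.
- **(F3)** (Geelen, Iwata and Murota [11].) Given a skew-symmetric matrix A with zero diagonal, a set W of indices and a pairing of the indices, one can decide in polynomial time whether some union J of pairs makes A[J△W] non-singular.

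**Reducing the families.** We may assume that |T_i| = 6 for all i. Indeed, we can add two points to T_i, pair them in every member of 𝓜_i, and insert them into a pair of N.

Fix the choices for all sets except T_i. Then either some cycle misses T_i, or the rest of the multigraph links the points of T_i according to a pairing M′. So the answer depends on 𝓜_i only through the set

Z(𝓜_i) = {M′ : h(M,M′) = 0 for all M ∈ 𝓜_i}.

The columns of h are non-zero. They are also distinct. Given M′ ≠ M″, take a pair that is in M′ but not in M″. Two of the three pairings containing this pair form a single cycle with M″, and none forms one with M′.

If the rows of h indexed by 𝓜_i span a space of dimension at most 2, replace 𝓜_i by a basis. Otherwise, (F1) and the previous paragraph give |Z(𝓜_i)| ≤ 1.

**Standard gadgets.** Name the six points 1, 2, 3, 1′, 2′, 3′, and identify a permutation π with the pairing whose pairs are {t, π(t)′}. Draw three lines from t to t′. Let the lines in positions 1 and 2 meet in a vertex α, and after that let the lines in positions 2 and 3 meet in a vertex β. At each of these vertices, the two lines either keep or exchange their positions.

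Exchanging at ∅, {α}, {β} and {α,β} gives the identity, two transpositions and a 3-cycle, respectively. Each family in the following table consists of those sets J for which K[J] is non-singular, where K is the given matrix indexed by α and β.

| Allowed sets | Rows of K | Pairings obtained |
|---|---|---|
| ∅ | 00, 00 | one pairing |
| ∅, {α} | 10, 00 | two pairings with a common pair |
| ∅, {α,β} | 01, 10 | two pairings with no common pair |
| ∅, {α}, {β} | 11, 11 | a family with Z = {identity} |
| all four | 10, 01 | a family with Z = ∅ |

To check the fourth line, note that the rows of h for the two transpositions are distinct and non-zero. They vanish on even permutations, whereas the row for the identity does not. So the three rows are independent and |Z| ≤ 1. The identity belongs to Z. Adding the 3-cycle removes it, which gives the fifth line.

After relabelling T_i, we can therefore replace each 𝓜_i by a family from the table without changing Z(𝓜_i).

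**Euler tours.** The gadgets and N form a 4-regular multigraph with two permitted transitions at each vertex. Let K now be the direct sum of the gadget matrices. We seek a set J with K[J] non-singular such that exchanging at J gives an Euler tour. If the multigraph is disconnected, we reject.

Otherwise we find some set W such that exchanging at W gives an Euler tour, following Kotzig [13]. As long as there are several closed trails, we change the transition at a vertex where two of them meet, which merges them. By (F2), it remains to decide whether K[J] and A[J△W] are both non-singular for some J.

We remove the diagonals by a standard bordering. For a symmetric matrix A with diagonal vector d, let A° be A+ddᵀ extended by a new index 0, with new row dᵀ, new column d and new diagonal entry 0. Then A° has zero diagonal. Let J° be whichever of J and J∪{0} has even size.

With q = d_Jᵀ adj(A[J]) d_J, we have

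det A°[J] = det A[J] + q and det A°[J∪{0}] = q.

A symmetric matrix over GF(2) with zero diagonal and odd order is singular. Hence det A°[J°] = det A[J]. Moreover, (J△W)° = J°△W°.

We apply (F3) to the direct sum of A° and K°, pairing the two copies of each index and using the set W° in the first copy. This decides the instance in polynomial time. ∎

## References

1. P. Aboulker, É. Bonnet, T. Picavet, N. Trotignon. Induced disjoint paths without an induced minor. arXiv:2502.05289, 2025.
2. M. O. Albertson, G. G. Chappell, H. A. Kierstead, A. Kündgen, R. Ramamurthi. Coloring with no 2-colored P₄'s. *Electron. J. Combin.* 11, 2004.
3. D. Bienstock. On the complexity of testing for odd holes and induced odd paths. *Discrete Math.* 90:85–92, 1991.
4. D. Bienstock, N. Robertson, P. D. Seymour, R. Thomas. Quickly excluding a forest. *J. Combin. Theory Ser. B* 52:274–283, 1991.
5. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25:1305–1317, 1996.
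6. B. Courcelle. The monadic second-order logic of graphs I. *Inform. and Comput.* 85:12–75, 1990.
7. M. Cygan, S. Kratsch, J. Nederlof. Fast Hamiltonicity checking via bases of perfect matchings. *J. ACM* 65, 2018.
8. E. D. Demaine, M. Rudoy. Tree-Residue Vertex-Breaking: a new tool for proving hardness. *Proc. SWAT 2018*; arXiv:1706.07900.
9. T. Eagling-Vose, J. Jooken, F. Lucke, B. Martin, D. Paulusma. Colouring graphs without a subdivided H-graph: a full complexity classification. *Proc. WG 2026*; arXiv:2512.09859.
10. M. R. Garey, D. S. Johnson, L. J. Stockmeyer. Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* 1:237–267, 1976.
11. J. F. Geelen, S. Iwata, K. Murota. The linear delta-matroid parity problem. *J. Combin. Theory Ser. B* 88:377–398, 2003.
12. M. Johnson, B. Martin, J. J. Oostveen, S. Pandey, D. Paulusma, S. Smith, E. J. van Leeuwen. Complexity framework for forbidden subgraphs I: the framework. *Algorithmica*, 2025.
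13. A. Kotzig. Eulerian lines in finite 4-valent graphs and their transformations. In *Theory of Graphs*, Academic Press, 1968.
14. B. Lévêque, D. Y. Lin, F. Maffray, N. Trotignon. Detecting induced subgraphs. *Discrete Appl. Math.* 157:3540–3551, 2009.
15. V. Lozin, B. Martin, S. Pandey, D. Paulusma, M. Siggers, S. Smith, E. J. van Leeuwen. Complexity framework for forbidden subgraphs II: edge subdivision and the "H"-graphs. *Proc. ISAAC 2024*, LIPIcs 322, 47:1–47:18; arXiv:2211.14214.
16. L. Traldi. Binary nullity, Euler circuits and interlace polynomials. *European J. Combin.* 32, 2011; arXiv:0903.4405.
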